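\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mQ}{\widehat{\mathcal{Q}}}
\newcommand{\bP}{\bar{P}}
\newcommand{\bL}{\bar{\ell}}
\newcommand{\Unif}{\mathrm{Unif}}

\title{A one-sided proof of the selective central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The selective central limit theorem of Tian and Taylor states that a pivot built
for Gaussian data is approximately uniform after randomized selection, even when
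the data are not Gaussian. We give a short, self-contained proof. Because the
selective distribution has total mass one, it is enough to bound the expectation
of a nonnegative function from below. For a lower bound, samples that contain a
large observation can be discarded. No tail estimate for the data is then needed,
and third moments can replace the exponential moments of the original theorem.
For averages we obtain the original rate $n^{-1/2}$. For linearizable statistics
with a remainder, which the original proof sets to zero, the bound has one more
term, and we show that this term cannot be omitted.

\medskip\noindent
\emph{AMS subject classifications:} Primary 62E20; secondary 60F05.

\noindent
\emph{Keywords:} selective inference, randomization, central limit theorem.
\end{abstract}

\section{Introduction}

\citet{cox} studied data splitting as a way to test a hypothesis that the data
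themselves have suggested. \emph{Selective inference} treats the same problem by
conditioning on the event that the hypothesis was chosen, and for Gaussian data it
gives exact pivots \citep{lee,fithian}. The selection event may be very rare, so
the ordinary central limit theorem does not justify these pivots for other data.

\citet[Theorem~9]{TT} supplied a justification for randomized selection, their
\emph{selective central limit theorem}. In this work we prove it by a simpler
argument and under weaker assumptions. The idea can be seen in one of their
examples.

\subsection{A first example}

\begin{example}[Randomized file drawer problem]\label{ex:drawer}
Let $\bar X_n$ be the average of $n$ independent draws from a law $\F_n$ with mean
$\mu_n$ and variance one. Let $\omega$ be independent noise with the logistic
distribution function $G(x)=1/(1+e^{-\kappa x})$, $\kappa>0$. The average is
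published when $\sqrt n\,\bar X_n+\omega>2$.
\end{example}

Given that $Z_n=\sqrt n(\bar X_n-\mu_n)$ equals $z$, publication has probability
$w(z)=G(z+\sqrt n\mu_n-2)$. With $\phi$ the standard normal density, put
\begin{equation}\label{eq:drawer}
\ell(z)=\frac{w(z)}{\int_{\real} w(s)\phi(s)\,ds},\qquad
\bP(z)=\int_z^\infty \ell(s)\phi(s)\,ds .
\end{equation}
For Gaussian data, $\bP(Z_n)$ is $\Unif(0,1)$ conditionally on publication. For
other data this can fail completely, as the next lemma shows. Its proof is in the
appendix.

\begin{lemma}\label{lem:counter}
Let the observations be $-1+e_i$, where $e_i$ is a Student $t_5$ variable scaled to
have variance one. Conditionally on publication, $\bP(Z_n)\to0$ in probability.
\end{lemma}

Here a single large observation makes publication far more likely than the
Gaussian model predicts. One way to exclude this is to control the tails of $Z_n$.
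But the selective central limit theorem also assumes that the ratio
$r_n=\E\,\ell(Z_n)$ of the true to the Gaussian selection probability is at most
$1+O(n^{-1/2})$. This assumption makes tail control unnecessary.

To see why, let $g$ be smooth with $0\le g\le1$, and let $m$ be the conditional mean
of $g(\bP(Z_n))$. It is enough to prove the lower bound
\begin{equation}\label{eq:idea}
r_n m=\E\big[g(\bP(Z_n))\,\ell(Z_n)\big]\ \ge\ \int_0^1 g-O(n^{-1/2}).
\end{equation}
Indeed, \eqref{eq:idea} bounds $m$ from below, and the same inequality for $1-g$
bounds $m$ from above. The integrand in \eqref{eq:idea} is nonnegative. We may
therefore discard every sample in which a centered observation exceeds $\sqrt n$ in
size, \emph{without estimating what was discarded}.

The proof of \citet{TT} is two-sided. It adapts the version of Lindeberg's method in
\citet{chatterjee} to unbounded functions (their Lemma~15). This requires
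exponential moments of the partly Gaussian intermediate sums, which come from a limit
theorem for moment generating functions (their Lemma~17). A second error term then
accounts for the change between two likelihood ratios.

Later work has concentrated on particular kinds of randomization. For heavy-tailed
noise, \citet{MT} also assume a moment generating function and compare the two
likelihood ratios. For Gaussian noise, \citet{panigrahi} bounds the error by two
relative differences and estimates them by Stein's method. \citet{bakshi} treat the
exponential mechanism, and \citet{perry} apply a multivariate Berry--Esseen theorem
to thinned scores. These papers cover situations that we do not consider.

Our tools have classical sources. Passing from a lower bound to a two-sided bound by
conservation of mass is the idea of the lemma of \citet{scheffe}. We keep the Taylor
expansion of \citet{lindeberg}, in the operator form of \citet{trotter}, and use the
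standard truncation at $\sqrt n$. We also use a weight whose derivatives are bounded
by a multiple of the weight itself. Test functions with this property appear in the
Lindeberg argument of \citet{FHL}. For Stein's method with unbounded test functions,
see \citet{gaunt}. To our knowledge, the one-sided argument has not been used for the
selective central limit theorem.

\subsection{Outline of the paper}

The proof differs from the original in three ways.
\begin{itemize}
\item It proves one lower bound, involving one likelihood ratio. Exponential moments
of the data play no role.
\item The error of each Lindeberg replacement is subtracted from the test function
and carried to the end, where it is evaluated under the Gaussian law. No moment of an
intermediate sum has to be estimated.
\item The same positivity handles the remainder of a linearizable statistic.
\end{itemize}
Section~\ref{sec:setup} fixes the notation. Section~\ref{sec:CLT} states the theorem
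and returns to Example~\ref{ex:drawer}. Section~\ref{sec:proof} contains the whole
proof of the theorem and uses nothing from the appendix. Results of \citet{TT} are
numbered as in the arXiv version.

\section{Selective likelihood ratio}\label{sec:setup}

We work in the setting of \citet[Section~5]{TT}. The dimension $p$ is fixed, $|\cdot|$
is the $\ell_1$ norm on $\real^p$, and $\E[U;\cE]$ means $\E[U1_{\cE}]$. The data
$d_{1,n},\dots,d_{n,n}$ are independent draws from a law $\F_n$ in a model $M_n$.

\begin{definition}[Linearizable statistic]
A statistic $T_n\in\real^p$ is linearizable if
\[
T_n=\frac1n\sum_{i=1}^n\xi_{i,n}+R_n,\qquad \xi_{i,n}=\xi(d_{i,n}),
\]
where $\xi_{i,n}$ has mean $\mu_n$ and covariance $\Sigma_n$, and $R_n=o_p(n^{-1/2})$.
\end{definition}

Tian and Taylor also take $R_n$ to be bounded, which we do not need. We measure the
remainder by
\[
\delta_n=\big(\E\min\{1,\,n|R_n|^2\}\big)^{1/2}.
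\]
The condition $R_n=o_p(n^{-1/2})$ says exactly that $\delta_n\to0$.

Let $Z_n=\sqrt n(T_n-\mu_n)$, and let $Y_n\sim N(0,\Sigma_n)$ be its Gaussian
counterpart. A randomized procedure $\mQ_n^*(T_n,\omega)$ selects models using
independent noise $\omega\sim\Q$. Given $Z_n=z$, it selects $M_n$ with probability
\[
w_n(z)=\Q\big\{\omega: M_n\in\mQ_n^*(\mu_n+n^{-1/2}z,\omega)\big\}.
\]
The true and Gaussian selection probabilities are $\E\,w_n(Z_n)$ and $\E\,w_n(Y_n)$,
both assumed positive. Define the two \emph{selective likelihood ratios}, and the
ratio of the selection probabilities, by
\[
\bL_{\F_n}=\frac{w_n}{\E\,w_n(Z_n)},\qquad
\bL_{\Phi_n}=\frac{w_n}{\E\,w_n(Y_n)},\qquad
r_n=\frac{\E\,w_n(Z_n)}{\E\,w_n(Y_n)}.
\]
The \emph{selective distribution} $\F_n^*$ is the law of the data given that $M_n$ is
selected. It has density $\bL_{\F_n}(Z_n)$ with respect to the original law. Hence,
for bounded $u$,
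\begin{equation}\label{eq:change}
\E\big[u(Z_n)\,\bL_{\Phi_n}(Z_n)\big]=r_n\,\E_{\F_n^*}[u(Z_n)].
\end{equation}

\section{Weak convergence of the pivot}\label{sec:CLT}

Fix a contrast $\eta$, which may depend on $M_n$, with $\eta^T\Sigma_n\eta>0$. The
pivot does not depend on the scale of $\eta$, so we take $\eta^T\Sigma_n\eta=1$. Put
$b=\Sigma_n\eta$. Every $z\in\real^p$ can be written uniquely as $z=tb+v$ with
$\eta^Tv=0$, and then $t=\eta^Tz$. The pivot for $\eta^T\mu_n$ is
$P(T_n)=\bP_n(Z_n)$, where
\begin{equation}\label{eq:pivot}
\bP_n(tb+v)=\frac1{D(v)}\int_t^\infty w_n(sb+v)\phi(s)\,ds,\qquad
D(v)=\int_{\real}w_n(sb+v)\phi(s)\,ds .
\end{equation}
Where $D(v)=0$, the pivot may take any values in $[0,1]$. The next lemma says that
the pivot is exact for Gaussian data. It is Lemma~7 of \citet{TT}, and we include its
standard proof in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:exact}
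For bounded measurable $g$, we have
$\E\big[g(\bP_n(Y_n))\,\bL_{\Phi_n}(Y_n)\big]=\int_0^1g(x)\,dx$.
\end{lemma}

\subsection{Selective central limit theorem}

Let $\|\partial^kf(z)\|$ be the largest absolute value of a partial derivative of $f$
of order $k$ at $z$. For a fixed norm $\Omega$ on $\real^p$ and a three times
differentiable $f$, set
\[
\lambda_3^\Omega(f)=\max_{1\le k\le3}\ \sup_{z}\ \|\partial^kf(z)\|^{3/k}e^{-3\Omega(z)}.
\]
Tian and Taylor assume, for a fixed $a>0$ and for $\F_n\in M_n$, that
\begin{gather}
\lambda_3^\Omega(f)\le C_1\quad\text{for }f\in\{\bP_n,\bL_{\F_n},\bL_{\Phi_n}\},
\label{eq:derivatives}\\
\E\exp(a|\xi_{1,n}-\mu_n|)\le C_2,\label{eq:exp}\\
\limsup_n\ n^{1/2}(r_n-1)\le C_3.\label{eq:rare}
\end{gather}
We derive their conclusion from an inequality that holds for every $n$. Write
$L(g)=\max_{1\le k\le3}\sup_{[0,1]}|g^{(k)}|$.

\begin{theorem}[Selective central limit theorem]\label{thm:main}
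Let $T_n$ be linearizable with $\E|\xi_{1,n}-\mu_n|^3\le\gamma$, and assume
\eqref{eq:derivatives} for $\bP_n$ and $\bL_{\Phi_n}$. There is
$K=K(C_1,\gamma,\Omega,p)$ such that, for all $n\ge1$ and all $g$ with $L(g)<\infty$,
\begin{equation}\label{eq:main}
\Big|\E_{\F_n^*}\big[g(P(T_n))\big]-\int_0^1g\Big|
\le L(g)\Big\{K\big(n^{-1/2}+\delta_n\big)+(r_n-1)_+\Big\}.
\end{equation}
In particular, under \eqref{eq:derivatives}, \eqref{eq:exp} and \eqref{eq:rare},
\begin{equation}\label{eq:conv}
\Big|\E_{\F_n^*}\big[g(P(T_n))\big]-\int_0^1g\Big|
\le K'\big(n^{-1/2}+\delta_n\big),\qquad n\ge n_0,
\end{equation}
where $K'$ depends only on $L(g),C_1,C_2,C_3,p$ and the fixed $a$ and $\Omega$. Hence
$P(T_n)$ converges weakly to $\Unif(0,1)$ under $\F_n^*$.
\end{theorem}

The constants $K$ and $K'$ do not depend on $\F_n$. The convergence is therefore
uniform over $(M_n)_{n\ge1}$ when \eqref{eq:rare} and $R_n=o_p(n^{-1/2})$ hold
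uniformly. The constants in the original proof also depend on $a$ and $\Omega$,
although the notation there does not show it.

\begin{remark}[The remainder]
\citet{TT} state \eqref{eq:conv} without $\delta_n$, and the proof of their Lemma~15
begins by setting $R_n=0$. Theorem~\ref{thm:main} gives their rate in that case, and
more generally whenever $\E|R_n|^2=O(n^{-2})$. It gives their weak convergence for
every remainder.

For a general remainder, the bound without $\delta_n$ is false. Take $p=1$, standard
normal data, $T_n=\bar X_n+n^{-3/4}$ and $w_n\equiv1$. Both likelihood ratios and $r_n$
equal one, and $\bP_n=1-\Phi$, where $\Phi$ is the standard normal distribution
function. Thus \eqref{eq:derivatives}--\eqref{eq:rare} hold. But
$Z_n\sim N(\delta_n,1)$ with $\delta_n=n^{-1/4}$, so for $g(x)=x$ on $[0,1]$ the left
side of \eqref{eq:conv} is
\[
\Phi(\delta_n/\sqrt2)-\tfrac12\ \sim\ \delta_n/(2\sqrt\pi).
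\]
The extra term is therefore necessary, and its order is attained.
\end{remark}

The proof of Theorem~\ref{thm:main} uses \eqref{eq:exp} only to bound a third moment.
Exponential moments remain useful as a way to verify \eqref{eq:rare}. The following
by-product of the argument is proved in the appendix.

\begin{lemma}\label{lem:rare}
Assume the hypotheses of \eqref{eq:main}, and let $R_n=0$. Then
\[
n^{1/2}(r_n-1)\le K+\frac{\gamma}{\E\,w_n(Y_n)},\qquad n\ge n_1,
\]
where $K$ and $n_1$ depend only on $C_1,\gamma,\Omega,p$. If \eqref{eq:exp} holds, then
$n^{1/2}|r_n-1|\le K$ for $n\ge n_1$, where $K$ and $n_1$ may also depend on $a$ and
$C_2$.
\end{lemma}

\subsection{The file drawer problem revisited}\label{sec:drawer}

In Example~\ref{ex:drawer}, $\bL_{\Phi_n}$ and $\bP_n$ are the functions $\ell$ and
$\bP$ in \eqref{eq:drawer}. From $w'=\kappa w(1-w)$ we get $|w^{(k)}|\le\kappa^kw$ for
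$k\le3$, and hence $w(z)\le w(0)e^{\kappa|z|}$. Since $w$ is increasing,
$\int w\phi\ge w(0)/2$. Therefore
\begin{equation}\label{eq:logistic}
|\ell^{(k)}(z)|\le2\kappa^ke^{\kappa|z|},\qquad 0\le k\le3 .
\end{equation}
As $\bP'=-\ell\phi$, both $\ell$ and $\bP$ satisfy \eqref{eq:derivatives} with
$\Omega(z)=\kappa|z|$ and with $C_1$ depending only on $\kappa$.

Theorem~\ref{thm:main} and Lemma~\ref{lem:rare} now give the rate $n^{-1/2}$ in two
situations. Under \eqref{eq:exp} it holds uniformly in $\mu_n\in\real$, which recovers
Lemma~10 of \citet{TT}. With bounded third moments it holds when $\sqrt n\mu_n$ is
bounded below. Lemma~\ref{lem:counter} shows that third moments alone are not enough,
so the term $(r_n-1)_+$ cannot be removed from \eqref{eq:main}.

\section{Proof}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $c\ge1$ define
\[
\|f\|_c=\max_{0\le k\le3}\ \sup_z\ e^{-c|z|}\|\partial^kf(z)\|,\qquad
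\psi_c(z)=\sum_{s\in\{-1,1\}^p}e^{c\,s^Tz}.
\]
The function $\psi_c$ is convex, $\psi_c(z)\ge e^{c|z|}$, and $\|\psi_c\|_c\le2^pc^3$.
We need one lemma, which does not involve selection.

\begin{lemma}\label{lem:swap}
Let $X,X_1,\dots,X_n$ be i.i.d.\ in $\real^p$ with mean zero and $\E|X|^3\le\gamma$, and
let $Y$ be a centered Gaussian vector with the same covariance. Put
$S=n^{-1/2}\sum_iX_i$ and $\cE=\{\max_i|X_i|\le\sqrt n\}$. If $\|f\|_c<\infty$, then
\[
\big|\E[f(S);\cE]-\E f(Y)\big|\le K\|f\|_c\,n^{-1/2},\qquad n\ge n_1,
\]
where $K$ and $n_1$ depend only on $c,\gamma,p$.
\end{lemma}

\begin{proof}
On the measurable functions that are $O(e^{c|z|})$, consider the operators
\[
Af(z)=\E\big[f(z+X/\sqrt n);\,|X|\le\sqrt n\,\big],\qquad
Bf(z)=\E f(z+Y/\sqrt n).
\]
They preserve this class, preserve inequalities, and commute by Fubini's theorem. Also
$A^nf(0)=\E[f(S);\cE]$ and $B^nf(0)=\E f(Y)$.

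Suppose $\|f\|_c\le2$. Fix $z$, and let $q$ be the second-order Taylor polynomial of
$x\mapsto f(z+x)$ at $0$. Then
\begin{equation}\label{eq:taylor}
|f(z+x)-q(x)|\le e^{c|z|}e^{c|x|}|x|^3\ \text{ for all }x,\qquad
|q(x)|\le5e^{c|z|}|x|^3\ \text{ for }|x|>1 .
\end{equation}
Use these bounds to compare $Af(z)$ with $\E\,q(X/\sqrt n)$, and $Bf(z)$ with
$\E\,q(Y/\sqrt n)$. The two expectations of $q$ are equal, so
\[
|Af(z)-Bf(z)|\le\varepsilon e^{c|z|},\qquad
\varepsilon=n^{-3/2}\big(5e^c\gamma+\E[|Y|^3e^{c|Y|}]\big).
\]
By Jensen's inequality, $e^{c|z|}\le\psi_c(z)\le B\psi_c(z)$. Thus
\begin{equation}\label{eq:step}
Af\ \ge\ B(f-\varepsilon\psi_c)\qquad\text{whenever }\|f\|_c\le2 .
\end{equation}

The coordinates of $Y$ have variance at most $\gamma^{2/3}$, so $n^{3/2}\varepsilon$ and
$\E\psi_c(Y)$ are bounded in terms of $c,\gamma,p$. Choose $n_1$ so that
$n\varepsilon\|\psi_c\|_c\le1$ for $n\ge n_1$. By homogeneity we may take
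$\|f\|_c=1$. Then $f_k=f-k\varepsilon\psi_c$ has $\|f_k\|_c\le2$ for $0\le k\le n$, and
\eqref{eq:step} reads $Af_k\ge Bf_{k+1}$. Since $A$ and $B$ commute and preserve
inequalities,
\[
A^nf_0\ \ge\ A^{n-1}Bf_1\ \ge\ \cdots\ \ge\ B^nf_n .
\]
At $z=0$ this is $\E[f(S);\cE]\ge\E f(Y)-n\varepsilon\,\E\psi_c(Y)$. Applying the same
bound to $-f$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We drop the subscript $n$, write $\ell=\bL_{\Phi_n}$, and let $K$ denote constants that
depend only on $C_1,\gamma,\Omega,p$. Constant $g$ are trivial. Otherwise we replace $g$
by $(g-\min_{[0,1]}g)/L(g)$, so that $0\le g\le1$ on $[0,1]$ and $L(g)=1$. Put
\[
h=g(\bP)\,\ell\ \ge0,\qquad m=\E_{\F^*}[g(P(T))]\in[0,1].
\]

First we bound $h$ and its derivatives. Choose $c_0\ge1$ with $\Omega\le c_0|\cdot|$. By
\eqref{eq:derivatives}, the derivatives of $\bP$ and $\ell$ of order $k=1,2,3$ are
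bounded by $Ke^{kc_0|z|}$. Since $\E[\ell(Y)+|Y|]=1+\E|Y|\le K$, some point $z_0$ has
$\ell(z_0)+|z_0|\le K$. The mean value theorem between $z_0$ and $z$ then gives
$\ell(z)\le Ke^{2c_0|z|}$. Hence $\|\ell\|_{3c_0}\le K$. The chain rule gives
$\|g(\bP)\|_{3c_0}\le K$, and the product rule gives $\|h\|_c\le K$ with $c=6c_0$.

It follows that, for all $z$ and $x$,
\begin{equation}\label{eq:shift}
h(z+x)\ \ge\ h(z)-Ke^{c|z|}\min\{1,|x|\}.
\end{equation}
For $|x|\le1$ this is the mean value theorem. For $|x|>1$ and $K\ge\|h\|_c$, the right
side is at most zero.

Now take $X_i=\xi_i-\mu$ in Lemma~\ref{lem:swap}, so that $Z=S+\sqrt nR$. We may assume
that $n$ is large enough for the lemma to apply with $c$ and with $2c$. Smaller $n$ are
covered by increasing $K$, as $|m-\int_0^1g|\le1$. Then
\begin{align*}
\E h(Z)&\ge\E[h(Z);\cE]
&&\text{since }h\ge0,\\
&\ge\E[h(S);\cE]-K\delta\,\E[\psi_{2c}(S);\cE]^{1/2}
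&&\text{by \eqref{eq:shift} and Cauchy--Schwarz,}\\
&\ge\E h(Y)-K(n^{-1/2}+\delta)
&&\text{by Lemma~\ref{lem:swap} for $h$ and for $\psi_{2c}$.}
\end{align*}
By Lemma~\ref{lem:exact}, $\E h(Y)=\int_0^1g$. By \eqref{eq:change},
$\E h(Z)=rm\le m+(r-1)_+$. Therefore
\[
\int_0^1g-m\ \le\ K(n^{-1/2}+\delta)+(r-1)_+ .
\]
Replacing $g$ by $1-g$ changes the sign of the left side. This proves \eqref{eq:main}.

Finally, \eqref{eq:exp} allows $\gamma=6C_2/a^3$, and \eqref{eq:rare} gives
$(r_n-1)_+\le(|C_3|+1)n^{-1/2}$ for $n\ge n_0$. This proves \eqref{eq:conv}. Weak
convergence follows by taking $g$ to be a polynomial, since $P(T_n)\in[0,1]$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exact}}\label{sec:exact}

\begin{proof}
Write $Y_n=\tau b+V$ with $\tau=\eta^TY_n\sim N(0,1)$. Since
$\mathrm{Cov}(V,\tau)=\Sigma_n\eta-b=0$, the Gaussian variables $\tau$ and $V$ are
independent. If $D(v)>0$, then by \eqref{eq:pivot} the map $t\mapsto\bP_n(tb+v)$ is the
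survival function of the density $w_n(tb+v)\phi(t)/D(v)$. The probability integral
transform gives
\[
\int_{\real}g\big(\bP_n(tb+v)\big)\,w_n(tb+v)\phi(t)\,dt=D(v)\int_0^1g .
\]
If $D(v)=0$, both sides vanish. Average over $v=V$ and divide by
$\E D(V)=\E\,w_n(Y_n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bakshi et~al.(2026)]{bakshi}
Bakshi, S., Gao, L., Gao, Z. and Panigrahi, S. (2026).
Flexible inference for winners with conditional validity. arXiv:2607.18545.

\bibitem[Chatterjee(2005)]{chatterjee}
Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

\bibitem[Cox(1975)]{cox}
Cox, D.~R. (1975). A note on data-splitting for the evaluation of significance levels.
\emph{Biometrika} \textbf{62}, 441--444.

\bibitem[Fithian et~al.(2014)]{fithian}
Fithian, W., Sun, D. and Taylor, J. (2014).
Optimal inference after model selection. arXiv:1410.2597.

\bibitem[Ford et~al.(2017)]{FHL}
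Ford, K., Harper, A.~J. and Lamzouri, Y. (2017).
Extreme biases in prime number races with many contestants. arXiv:1711.08539.

\bibitem[Gaunt(2015)]{gaunt}
Gaunt, R.~E. (2015).
Stein's method for functions of multivariate normal random variables. arXiv:1507.08688.

\bibitem[Lee et~al.(2016)]{lee}
Lee, J.~D., Sun, D.~L., Sun, Y. and Taylor, J.~E. (2016).
Exact post-selection inference, with application to the lasso.
\emph{Ann. Statist.} \textbf{44}, 907--927.

\bibitem[Lindeberg(1922)]{lindeberg}
Lindeberg, J.~W. (1922). Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung. \emph{Math. Z.} \textbf{15}, 211--225.

\bibitem[Markovic and Taylor(2016)]{MT}
Markovic, J. and Taylor, J. (2016).
Bootstrap inference after using multiple queries for model selection. arXiv:1612.07811.

\bibitem[Panigrahi(2018)]{panigrahi}
Panigrahi, S. (2018). Carving model-free inference. arXiv:1811.03142.

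\bibitem[Perry et~al.(2026)]{perry}
Perry, R., Panigrahi, S. and Witten, D. (2026).
Post-selection inference for penalized M-estimators via score thinning. arXiv:2601.13514.

\bibitem[Scheff\'e(1947)]{scheffe}
Scheff\'e, H. (1947). A useful convergence theorem for probability distributions.
\emph{Ann. Math. Statist.} \textbf{18}, 434--438.

\bibitem[Tian and Taylor(2018)]{TT}
Tian, X. and Taylor, J. (2018). Selective inference with a randomized response.
\emph{Ann. Statist.} \textbf{46}, 679--710. arXiv:1507.06739.

\bibitem[Trotter(1959)]{trotter}
Trotter, H.~F. (1959). An elementary proof of the central limit theorem.
\emph{Arch. Math.} \textbf{10}, 226--234.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:counter}}

\begin{proof}
Here $w(z)=G(z-\sqrt n-2)$. If $e_1\ge3n$ and $e_2+\dots+e_n\ge0$, then
$Z_n\ge3\sqrt n$ and $w(Z_n)\ge1/2$. By symmetry and the tail of the $t_5$ law,
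\[
\E\,w(Z_n)\ge\tfrac14\,\Pp(e_1\ge3n)\ge\beta n^{-5}
\]
for some $\beta>0$. On the other hand, $w(z)\le e^{-\kappa\sqrt n/2}$ for
$z\le\sqrt n/2$. Hence
\[
\F_n^*(Z_n\le\sqrt n/2)\le\beta^{-1}n^5e^{-\kappa\sqrt n/2}\to0 .
\]
For $z>\sqrt n/2$, \eqref{eq:logistic} gives
$\bP(z)\le2\int_{\sqrt n/2}^\infty e^{\kappa s}\phi(s)\,ds$, which tends to zero.
\end{proof}

\section{Proof of Lemma~\ref{lem:rare}}

\begin{proof}
We use the notation of Section~\ref{sec:proof}, where we showed that $\|\ell\|_c\le K$.
Since $R_n=0$, we have $r_n=\E\,\ell(S)$, while $\E\,\ell(Y)=1$.
Lemma~\ref{lem:swap} gives $\E[\ell(S);\cE]\le1+Kn^{-1/2}$. Moreover
$\ell\le1/\E\,w_n(Y_n)$, and $\Pp(\cE^c)\le n\Pp(|X|>\sqrt n)\le\gamma n^{-1/2}$. This
proves the first claim.

Under \eqref{eq:exp}, Lemma~\ref{lem:swap} also holds without the event $\cE$. Indeed,
for $\sqrt n\ge2c/a$, the expectation $\E[(1+|X|^3)e^{c|X|/\sqrt n}]$ is bounded in terms
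of $a$ and $C_2$. We may therefore define $Af(z)=\E f(z+X/\sqrt n)$ without truncation,
and apply the first bound in \eqref{eq:taylor} to both $X$ and $Y$. This gives
\eqref{eq:step} with $\varepsilon=Kn^{-3/2}$, and the rest of that proof is unchanged.
Taking $f=\ell$ gives $|r_n-1|\le Kn^{-1/2}$.
\end{proof}

\end{document}
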